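# The Halpern–Läuchli theorem at $\aleph_\omega$ and its consistency strength at inaccessible cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** From one measurable cardinal we obtain a model in which $\aleph_\omega$ is a strong limit and the Halpern–Läuchli theorem holds at $\aleph_\omega$ for all finite numbers of trees and colours. The previous result for $d$ trees of singular height, due to Dobrinen and Shelah, starts from a $(\kappa+d)$-strong cardinal and applies at a limit of inaccessibles. We also show that the Halpern–Läuchli theorem at an inaccessible cardinal is equiconsistent with a Mahlo cardinal, and that at a measurable cardinal it is equiconsistent with a measurable. In $L$ it fails for three trees at every inaccessible cardinal.

## 1. Introduction

A *tree* of limit height $\rho$ is a nonempty set $T$ of sequences of ordinals, each of length $<\rho$, that has no maximal element and is closed under initial segments and under those unions of chains that have length $<\rho$. Its set of nodes of length $\alpha$ is $T(\alpha)$. A tree $S\subseteq T$ of height $\rho$ is a *strong subtree with level set* $A\subseteq\rho$ if each node of $S(\alpha)$ keeps all its immediate successors when $\alpha\in A$, and exactly one otherwise.

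Throughout, $1\le d<\omega$. A *level tuple* is a $d$-tuple of sequences of equal length. A *colouring of* $T_0,\dots,T_{d-1}$ is a function on $\bigcup_{\alpha<\rho}\prod_{\ell<d}T_\ell(\alpha)$. Strong subtrees $S_\ell\subseteq T_\ell$ with a common level set $A$ are *homogeneous* if the colouring is constant on $\bigcup_{\alpha\in A}\prod_{\ell<d}S_\ell(\alpha)$.

As in [4], $\mathrm{HL}_{d,\theta}(\kappa)$ says that every colouring of $d$ copies of ${}^{<\kappa}2$ with $\theta$ colours has homogeneous strong subtrees with a level set of size $\kappa$. For (strongly) inaccessible $\kappa$, we write $\mathrm{HL}(\kappa)$ if the same holds for all $d$, all $\theta<\kappa$, and all trees of height $\kappa$ with levels of size $<\kappa$. The classical theorem [5] is the case of height $\omega$ with finitely many colours.

### Previous results

Dobrinen and Shelah [4] proved $\mathrm{HL}_{1,\theta}(\kappa)$ for inaccessible $\kappa$ and $\theta<\kappa$. For $d\ge2$, the best results known to us are the following.

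* **Inaccessible cardinals.** Shelah [10] proved the theorem at cardinals $\kappa$ that remain measurable after adding many Cohen subsets of $\kappa$. Dobrinen and Hathaway [2] reduced the consistency hypothesis to a $(\kappa+d)$-strong cardinal. They asked for the exact strength, and conjectured that this bound is optimal at a measurable. Zhang [14], and Dobrinen and Hathaway [3], used hypotheses beyond measurability to obtain the theorem at an inaccessible that is not weakly compact.
* **Singular cardinals.** Dobrinen and Shelah [4, Theorem 1.6] obtain $\mathrm{HL}_{d,k}(\kappa)$, for finite $k$, by adding at least $\beth_d(\kappa)^+$ Cohen subsets of $\kappa$ and then a Prikry sequence. Their consistency hypothesis is again a $(\kappa+d)$-strong cardinal. In their model $\kappa$ is a limit of inaccessibles and $2^\kappa>\kappa^+$.
* **Failures.** In [3, §7] it is asked whether the theorem can fail, and whether it holds in $L$. A failure in $L$ at inaccessibles that are not weakly compact is stated in [4, Corollary 1.9]. It is deduced from [4, Theorem 1.8], to which Remark 3.1 gives a consistent counterexample. We use no result of [4].

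### New results

**Theorem A.** Assume GCH and let $\kappa$ be measurable. There is a forcing extension in which $\kappa=\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+1}$, and $\mathrm{HL}_{d,k}(\aleph_\omega)$ holds for all finite $d$ and $k$. Moreover, every colouring with fewer than $\aleph_\omega$ colours takes only countably many values on the splitting levels of some strong subtrees with a common level set of size $\aleph_\omega$.

**Theorem B.** Assume GCH and let $\kappa$ be Mahlo. There is a cofinality-preserving, $\kappa$-c.c. forcing of size $\kappa$ that forces $\mathrm{HL}(\kappa)$. If $\kappa$ is weakly compact or measurable, it remains so.

**Theorem C.** Let $\kappa$ be a strong limit cardinal of uncountable cofinality. Assume one of the following.

1. $\kappa$ is not Mahlo, and the set of strong limit $\gamma<\kappa$ with $\operatorname{cf}\gamma=\omega$ and $2^\gamma>\gamma^+$ is nonstationary.
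2. $V=L$.
3. $V=L[U]$, where $U$ is a normal measure on $\kappa$.

Then $\mathrm{HL}_{2,\omega}(\kappa)$ and $\mathrm{HL}_{3,2}(\kappa)$ fail. After adding one Cohen real, $\mathrm{HL}_{2,2}(\kappa)$ fails as well.

**Corollary D.**

1. The following are equiconsistent: there is a Mahlo cardinal; $\mathrm{HL}(\kappa)$ holds at some inaccessible $\kappa$; $\mathrm{HL}_{3,2}(\kappa)$ holds at some strong limit $\kappa$ of uncountable cofinality.
2. "$\mathrm{HL}(\kappa)$ holds at some measurable $\kappa$" and "$\mathrm{HL}_{2,2}(\kappa)$ fails at some measurable $\kappa$" are each equiconsistent with a measurable. The same is true with "weakly compact" in place of "measurable".

This answers the consistency strength question of [2] for inaccessible and for measurable cardinals, and refutes the conjecture made there. We do not know whether the measurable in Theorem A is necessary, or whether $\mathrm{HL}_{2,2}(\kappa)$ fails in $L$ itself.

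### Sources of the methods

Lemma 2.2 is the combinatorial core of Harrington's forcing proof of the classical theorem, as presented in [2]. The idea of passing to the Cohen extension and extracting a partition principle for branches is due, at $\omega$, to Lambie-Hanson and Zucker [9] and Stefanović [12]. Shelah [11] forces related partition relations for uncountable trees, with a smaller homogeneous tree, without large cardinals. Lemma 2.3(b) and Proposition 2.4(a) adapt preservation and reflection arguments from [3]. Reaching $\aleph_\omega$ by Prikry forcing followed by Lévy collapses follows Koepke [7]. Theorem C uses an oscillation colouring in the style of Todorcevic [13].

Standard facts on forcing and on $L$ are in [6]. We write $q\le p$ when $q$ is stronger than $p$. A forcing is $\mu^+$-*closed* if decreasing sequences of length at most $\mu$ have lower bounds.

## 2. Fans

**Definition 2.1.** Let $\lambda$ be regular and uncountable, and let $0<\beta<\lambda$. A *$\beta$-fan at* $t\in{}^{<\lambda}\lambda$ is a set $\{x_b:b<\beta\}\subseteq{}^\lambda\lambda$ with $t^\frown\langle b\rangle\subseteq x_b$ for each $b$. A *$\beta$-box at* a level tuple $\bar t$ is a product $\prod_{\ell<d}X_\ell$ in which each $X_\ell$ is a $\beta$-fan at $t_\ell$.

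$\mathrm{Fan}_d(\lambda)$ is the following statement. For every $c:({}^\lambda\lambda)^d\to\lambda$ there are a level tuple $\bar t$ and $e<\lambda$ such that, for every $0<\beta<\lambda$, $c$ has constant value $e$ on some $\beta$-box at $\bar t$.

Let $\mathrm{Add}(\lambda,\Lambda)$ consist of the partial functions from $\Lambda$ to ${}^{<\lambda}\lambda$ with domain of size $<\lambda$, ordered by coordinatewise extension. It adds generic functions $\dot g_\alpha\in{}^\lambda\lambda$ for $\alpha<\Lambda$.

**Lemma 2.2.** Let $\lambda=\lambda^{<\lambda}>\omega$ and $\Theta=\beth_{2d-1}(\lambda)^+$. Let $J_0,\dots,J_{d-1}\subseteq\Lambda$ be pairwise disjoint sets of size at least $\Theta$. Let $p\in\mathrm{Add}(\lambda,\Lambda)$, and suppose $p_a\le p$ and $e_a<\lambda$ are given for $a\in\prod_\ell J_\ell$.

Then there are $r\le p$, a level tuple $\bar t$ and $e<\lambda$ with the following property. For all $r'\le r$ and $0<\beta<\lambda$ there are $q\le r'$ and sets $K_\ell\subseteq J_\ell$ such that

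* $q\le p_a$ and $e_a=e$ for all $a\in\prod_\ell K_\ell$, and
* $q$ forces that $\prod_\ell\{\dot g_\alpha:\alpha\in K_\ell\}$ is a $\beta$-box at $\bar t$.

*Proof.* Fix injections $j_\ell:\Theta\to J_\ell$. For $a\in\Theta^d$, write $p_a,e_a$ for the data attached to $(j_\ell(a_\ell))_{\ell<d}$. After extending $p_a$, we may assume that the $d$ sequences $p_a(j_\ell(a_\ell))$ are defined and have equal length. List $\operatorname{dom}p_a$ without repetition as $\langle\delta_i(a):i<\varepsilon_a\rangle$, with $\delta_\ell(a)=j_\ell(a_\ell)$ for $\ell<d$.

A set $\{\xi_0^0<\xi_0^1<\dots<\xi_{d-1}^0<\xi_{d-1}^1\}\subseteq\Theta$ determines tuples $a^\sigma=(\xi_\ell^{\sigma(\ell)})_{\ell<d}$ for $\sigma\in{}^d2$. Colour the set by recording, for all $\sigma,\tau$,
$$e_{a^\sigma},\qquad \langle p_{a^\sigma}(\delta_i(a^\sigma)):i<\varepsilon_{a^\sigma}\rangle,\qquad \{(i,i'):\delta_i(a^\sigma)=\delta_{i'}(a^\tau)\}.$$
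There are at most $\lambda$ colours. The Erdős–Rado theorem $\Theta\to(\lambda^+)^{2d}_\lambda$ gives a homogeneous set. Choose subsets $H_0<\dots<H_{d-1}$ of it, each of order type $\lambda$. On $\prod_\ell H_\ell$ we then have:

1. The value $e_a$ and the sequence $\langle p_a(\delta_i(a)):i<\varepsilon_a\rangle$ do not depend on $a$. Call the value $e$, and call the first $d$ terms of the sequence $t_0,\dots,t_{d-1}$.
2. Whether $\delta_i(a)=\delta_{i'}(b)$ depends only on $i$, $i'$ and the order relations between $a_\ell$ and $b_\ell$ for $\ell<d$.

Let $H'_\ell$ consist of the elements of $H_\ell$ in even positions, and put $H'=\prod_\ell H'_\ell$. Suppose $a,b\in H'$ and $\delta_i(a)=\delta_{i'}(b)$. Choose $z_\ell\in H_\ell$ strictly between $a_\ell$ and $b_\ell$ if these differ, and equal to them otherwise. By (2),
$$\delta_i(z)=\delta_{i'}(b)=\delta_i(a)=\delta_{i'}(z),$$
so $i=i'$. By (1), $p_a$ and $p_b$ therefore agree on their common domain.

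Let $R=\bigcap_{a\in H'}\operatorname{dom}p_a$, and let $r$ be the common restriction of these conditions to $R$. Then $r\le p$. The previous paragraph also shows that $j_\ell[H'_\ell]\cap R=\emptyset$.

If $a,b\in H'$ and $a<b$ in every coordinate, then $\operatorname{dom}p_a\cap\operatorname{dom}p_b=R$. Indeed, suppose $\delta=\delta_i(a)=\delta_i(b)$ and let $a'\in H'$. Choose $b'\in H'$ above $a$ and $a'$ in every coordinate. Then (2) gives $\delta_i(a')=\delta_i(b')=\delta_i(a)=\delta$.

Now let $r'$ and $\beta$ be given. Split each $H'_\ell$ into consecutive intervals $H_\ell^\zeta$ ($\zeta<\lambda$) of order type $\beta$. The union $q_\zeta$ of the $p_a$ for $a\in\prod_\ell H^\zeta_\ell$ is a condition, and the sets $\operatorname{dom}q_\zeta\setminus R$ are pairwise disjoint. Choose $\zeta$ for which this set misses $\operatorname{dom}r'$, and put $K_\ell=j_\ell[H^\zeta_\ell]$. The condition $r'\cup (q_\zeta\restriction(\Lambda\setminus R))$ extends $r'$ and $q_\zeta$, and has value $t_\ell$ at each point of $K_\ell$. Extend its value at the $b$-th point of $K_\ell$ to $t_\ell^\frown\langle b\rangle$, for $b<\beta$, using the order of $H_\ell^\zeta$. This gives $q$. ∎

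**Lemma 2.3.**

(a) If $\lambda=\lambda^{<\lambda}>\omega$ and $\Lambda\ge\beth_{2d-1}(\lambda)^+$, then $\mathrm{Add}(\lambda,\Lambda)$ forces $\mathrm{Fan}_d(\lambda)$.

(b) $\mathrm{Fan}_d(\lambda)$ is preserved by any forcing of size at most $\lambda$ that keeps $\lambda$ regular.

*Proof.* Let $\dot c$ name a colouring and let $p$ be a condition.

(a) Fix sets $J_\ell$ as in Lemma 2.2. Choose $p_a\le p$ forcing $\dot c(\dot g_{a_0},\dots,\dot g_{a_{d-1}})=e_a$. By density, the condition $r$ given by the lemma forces that $\bar t$ and $e$ are as required.

(b) Colour each ground model tuple $\bar x\in({}^\lambda\lambda)^d$ by a pair $(q,e)$ such that $q\le p$ forces $\dot c(\bar x)=e$. Apply $\mathrm{Fan}_d(\lambda)$ in the ground model to get $\bar t$ and a pair $(q,e)$. Then $q$ forces that $\bar t$ and $e$ are as required. ∎

**Proposition 2.4.**

(a) Let $\kappa$ be inaccessible, and suppose $\mathrm{Fan}_d(\lambda)$ holds for stationarily many inaccessible $\lambda<\kappa$. Let $T_0,\dots,T_{d-1}$ be trees of height $\kappa$ with levels of size $<\kappa$. Then every colouring of them with $\theta<\kappa$ colours has homogeneous strong subtrees with a level set of size $\kappa$.

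(b) Suppose $\lambda=\lambda^{<\lambda}$, $\mathrm{Fan}_d(\lambda)$ holds, and $\sigma$ is an infinite cardinal with $2^\sigma<\lambda$. Then every colouring of $d$ copies of ${}^{<\lambda^+}2$ with $\lambda$ colours has homogeneous strong subtrees with a level set of order type $\sigma$.

*Proof.* In both cases call the trees $T_\ell$ and the colouring $c$. A *matrix* is a product $Y=\prod_\ell Y_\ell$ of nonempty sets $Y_\ell\subseteq T_\ell(\alpha)$, for a single $\alpha$. It is *small* if it has size $<\kappa$ in case (a), or size $<\lambda$ in case (b). It is *above* $\bar s$ if each node of $Y_\ell$ extends $s_\ell$. A matrix $X$ *dominates* $Y$ if each node of $Y_\ell$ has an extension in $X_\ell$.

*Claim.* There are a level tuple $\bar s$ and a colour $i$ such that every small matrix above $\bar s$ is dominated by a matrix on which $c$ has constant value $i$.

Suppose not, and fix a counterexample $Y(\bar s,i)$ for each $\bar s$ and $i$. In case (a), use stationarity to choose an inaccessible $\lambda\in(\theta,\kappa)$ such that $\mathrm{Fan}_d(\lambda)$ holds, all levels below $\lambda$ have size $<\lambda$, and $Y(\bar s,i)$ lies below level $\lambda$ whenever $\bar s$ does.

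We construct a continuous increasing sequence of levels $\langle\alpha_\xi:\xi\le\lambda\rangle$ and order-preserving maps $\pi_\ell:{}^{\le\lambda}\lambda\to T_\ell$ sending ${}^\xi\lambda$ into $T_\ell(\alpha_\xi)$. In case (a) we keep $\alpha_\xi<\lambda$ for $\xi<\lambda$. Write $\pi\bar t=(\pi_\ell(t_\ell))_{\ell<d}$. Start with $\alpha_0=0$, and take unions at limits.

At stage $\xi+1$, consider the matrices $Y(\pi\bar t,i)$ with $\bar t\in({}^\xi\lambda)^d$. Each has size $<\lambda$. There are at most $\lambda$ of them, and fewer than $\lambda$ in case (a). Choose $\alpha_{\xi+1}$ above their levels, and below $\lambda$ in case (a). For $t\in{}^\xi\lambda$ and $\ell<d$, list as $\langle y_b:b<\lambda\rangle$, with repetitions allowed, all nodes in the $\ell$-th factors of those $Y(\pi\bar t,i)$ with $t_\ell=t$. Let $\pi_\ell(t^\frown\langle b\rangle)$ be an extension of $y_b$ in $T_\ell(\alpha_{\xi+1})$.

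Apply $\mathrm{Fan}_d(\lambda)$ to $\bar x\mapsto c(\pi\bar x)$, obtaining $\bar t$ and $i$. As $\lambda$ is regular, for large enough $\beta<\lambda$ the image under $\pi$ of any $\beta$-box at $\bar t$ dominates $Y(\pi\bar t,i)$. One such image has constant colour $i$. This contradiction proves the claim.

Fix $\bar s$ and $i$ as in the claim. Recursively, for $j<\kappa$ in case (a) and $j<\sigma$ in case (b), define matrices $Y^j$ and $X^j$ above $\bar s$.

* $Y^0=\{\bar s\}$.
* $X^j$ has constant colour $i$, and $X^j_\ell$ consists of exactly one extension of each node of $Y^j_\ell$.
* $Y^{j+1}_\ell$ consists of all immediate successors of nodes of $X^j_\ell$.
* For limit $j$, $Y^j_\ell$ consists of all unions of chains $\langle x_{j'}:j'<j\rangle$ with $x_{j'}\in X^{j'}_\ell$.

Each $Y^j$ is small; in case (b) its size is at most $2^\sigma$. So the claim supplies $X^j$. Let $S_\ell$ be the downward closure of $\bigcup_jX^j_\ell$. In case (b), also add the nodes of $Y^\sigma_\ell$, defined by the limit clause, and their extensions by zeros. The $S_\ell$ are homogeneous strong subtrees, and their level set consists of the levels of the $X^j$. ∎

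## 3. Proof of Theorem B

Let $S$ be the set of inaccessible non-Mahlo cardinals below $\kappa$. It is stationary, since the least inaccessible limit point of a club is not Mahlo. Let $\mathbb P$ be the Easton-support product of the forcings $\mathrm{Add}(\lambda,\lambda^{+\omega+1})$ for $\lambda\in S$. By the usual analysis of Easton products under GCH, $\mathbb P$ has size $\kappa$, is $\kappa$-c.c., and preserves cofinalities and inaccessibility. In particular $S$ remains stationary.

For $\lambda\in S$, factor
$$\mathbb P\cong\mathbb P_{>\lambda}\times\mathrm{Add}(\lambda,\lambda^{+\omega+1})\times\mathbb P_{<\lambda}$$
and force in this order. The first factor adds no sequences of ordinals shorter than the next inaccessible. The second then forces $\mathrm{Fan}_d(\lambda)$ for all $d$, by Lemma 2.3(a). The third has size at most $\lambda$, so it preserves this by Lemma 2.3(b). Proposition 2.4(a) now gives $\mathrm{HL}(\kappa)$ in the extension $V[G]$.

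Suppose $\kappa$ is measurable, and let $j:V\to N$ be a normal ultrapower. Since $\kappa$ is Mahlo in $N$, we have $\kappa\notin j(S)$. Hence $j(\mathbb P)\cong\mathbb P\times\mathbb Q$, where $\mathbb Q$ is $\kappa^+$-closed in $N$ and therefore in $V$. The model $N$ contains only $|j(\kappa)|=\kappa^+$ maximal antichains of $\mathbb Q$, so there is an $N$-generic $H\subseteq\mathbb Q$ in $V$. Then $G$ is generic over $N[H]\subseteq V$, so $G\times H$ is $N$-generic. As $j$ is the identity on $\mathbb P$, it lifts in $V[G]$ to $j:V[G]\to N[G\times H]$. Thus $\kappa$ remains measurable.

Suppose $\kappa$ is weakly compact, and take a nice name for a $\kappa$-tree in the usual order-theoretic sense, with underlying set $\kappa$. Put it, together with $\mathbb P$ and $V_\kappa$, into a transitive $M\prec H(\kappa^+)$ of size $\kappa$ that is closed under $<\kappa$-sequences. By the embedding characterization of weak compactness [1], there is an elementary $j:M\to N$ with critical point $\kappa$, where $N$ is also transitive, of size $\kappa$ and closed under $<\kappa$-sequences. Factor $j(\mathbb P)$ as above. We can meet the $\kappa$ many dense subsets of $\mathbb Q$ that lie in $N$, so $j$ lifts to $M[G]$. A node on level $\kappa$ of the image of the tree gives a cofinal branch. Thus $\kappa$ remains weakly compact. ∎

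**Remark 3.1.** Theorem 1.8 of the arXiv version of [4] implies that $\mathrm{HL}_{2,2}(\kappa)$ fails whenever $\kappa$ is inaccessible and $\diamondsuit_S$ holds for a nonreflecting stationary $S\subseteq\kappa$. This is consistently false.

Carry out the construction above with $\kappa$ the least Mahlo cardinal, so that $S$ is nonreflecting. Then add one Cohen subset of $\kappa$. This forces $\diamondsuit_S$, keeps $S$ stationary and does not change $V_\kappa$. So $\mathrm{HL}(\kappa)$ still holds, by Proposition 2.4(a). The difficulty in [4] is that clause $(*)_2$, which defines the colouring, can apply to one pair for several $\mu$ that prescribe different colours.

## 4. Proof of Theorem A

We will build the subtrees in $\omega$ consecutive blocks. Each block has to be homogeneous for colourings that depend on the choices in later blocks. The following property lets us make all these choices at once.

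**Definition 4.1.** For $n<\omega$, let $I_n$ be a set, $\mathcal L_n$ a family of nonempty subsets of $I_n$, and $\theta_n$ a cardinal. The system $(I_n,\mathcal L_n,\theta_n)_{n<\omega}$ is *Ramsey* if, for every family of functions
$$F_{n,m}:I_n\times\dots\times I_m\to\theta_n\qquad(n\le m<\omega),$$
there are $N<\omega$ and $J_n\in\mathcal L_n$ ($n\ge N$) such that $F_{n,m}$ is constant on $J_n\times\dots\times J_m$ whenever $N\le n\le m$.

We may always increase $N$.

### 4.1. Obtaining and lifting Ramsey systems

Assume GCH and let $U$ be a normal measure on $\kappa$. Let $V_1$ be the extension by a Prikry sequence $\langle\kappa_n:n<\omega\rangle$ of inaccessibles. GCH holds in $V_1$. Put $\kappa_{-1}=\omega$.

**Lemma 4.2.** In $V_1$, the system $(\kappa_n,[\kappa_n]^{\kappa_n},\kappa_{n-1}^+)_{n<\omega}$ is Ramsey.

*Proof.* Fix names $\dot F_{n,m}$, forced by the trivial condition to be functions of the required kind. For each stem $s=\langle s_0,\dots,s_m\rangle$, the Prikry property and $\kappa$-completeness give a set $B_s\in U$ of inaccessibles above $s_m$, and functions $F_n^s\in V$, such that $(s,B_s)$ forces $\dot F_{n,m}=F^s_n$ for all $n\le m$.

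Let $u$ be a stem of length $n\ge1$, and let $m\ge n$. Colour each sequence $\alpha_n<s_n<\dots<\alpha_m<s_m$ from $B_u$ by
$$F_n^{u^\frown\langle s_n,\dots,s_m\rangle}(\alpha_n,\dots,\alpha_m)<(\max u)^+.$$
By Rowbottom's theorem we may shrink $B_u$ within $U$ so that it is homogeneous for all these colourings. By normality, the set
$$B=\{\alpha<\kappa:\alpha\in B_u\text{ for every nonempty stem }u\text{ with }\max u<\alpha\}$$
belongs to $U$.

By genericity there is $N\ge1$ such that $\kappa_n\in B$ and $|B\cap\kappa_n|=\kappa_n$ for all $n\ge N$. For $m\ge N$ and $s=\langle\kappa_0,\dots,\kappa_m\rangle$, the condition $(s,B_s)$ is in the generic filter, so $F_{n,m}=F_n^s$. Hence the sets $J_n=B\cap(\kappa_{n-1},\kappa_n)$ are as required. ∎

**Lemma 4.3.** Let $\langle\mu_n\rangle$ be an increasing sequence of infinite cardinals, let $\theta_n=2^{\mu_n}$, and let $(I_n,\mathcal L_n,\theta_n)_n$ be Ramsey. Let $\mathbb P=\prod_n\mathbb P_n$ with full support, where $\mathbb P_n$ is $\mu_n^+$-closed and $|I_n|,|\mathbb P_n|\le\mu_{n+1}$. Let $p\in\mathbb P$, and let $\dot F_{n,m}$ name functions $I_n\times\dots\times I_m\to\theta_n$.

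Then there are $p^*\le p$, $N<\omega$, sets $J_n\in\mathcal L_n$, and conditions $p_n(a)\le p^*(n)$ for $n\ge N$ and $a\in J_n$, with the following property. Suppose $K_n\subseteq J_n$, $q\le p^*$, and $q(n)\le p_n(a)$ for all $n\ge N$ and $a\in K_n$. Then $q$ forces that $\dot F_{n,m}$ is constant on $K_n\times\dots\times K_m$ whenever $N\le n\le m$.

*Proof.* We use this form of Easton's lemma.

> **(E)** Suppose $|\mathbb R|,|E|\le\mu$, $\mathbb Q$ is $\mu^+$-closed, and $\dot f$ is an $\mathbb R\times\mathbb Q$-name for a function $E\to\theta$. Then every condition of $\mathbb Q$ has an extension $q$ such that $(1,q)$ forces $\dot f$ to equal a fixed $\mathbb R$-name.

To prove (E), run through all pairs $(r,b)\in\mathbb R\times E$. At each step extend $q$ so that $(r',q)$ decides $\dot f(b)$ for some $r'\le r$.

Let $E_n$ consist of the empty sequence and all sequences in $I_k\times\dots\times I_{n-1}$ for $k<n$. Let $\mathcal N_n$ be the set of nice $\mathbb P_{<n}$-names for functions $E_n\to\theta_n$. Since $|E_n|,|\mathbb P_{<n}|\le\mu_n$, we have $|\mathcal N_n|\le\theta_n^{\mu_n}=\theta_n$.

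Apply (E) successively for $m=0,1,\dots$ and take a lower bound. This gives $p^*\le p$ and names $\dot f_{m+1,m}\in\mathcal N_{m+1}$ such that $p^*$ forces $\dot F_{n,m}\subseteq\dot f_{m+1,m}$ for all $n\le m$.

Using (E) again, fix functions
$$\Phi_n:\mathbb P_n\times\mathcal N_{n+1}\times I_n\to\mathbb P_n\times\mathcal N_n$$
such that, if $\Phi_n(r,\dot f,a)=(r',\dot f')$, then $r'\le r$ and $(1,r')\in\mathbb P_{<n}\times\mathbb P_n$ forces
$$\forall b\in E_n\ \big(\dot f(b^\frown\langle a\rangle)<\theta_n\ \Rightarrow\ \dot f'(b)=\dot f(b^\frown\langle a\rangle)\big).\tag{$*$}$$

Put $r_{n,n-1}=p^*(n)$. By recursion on $m-n\ge0$, define for $\bar a=(a_n,\dots,a_m)\in I_n\times\dots\times I_m$
$$\big(r_{n,m}[\bar a],\,\dot f_{n,m}[\bar a]\big)=\Phi_n\big(r_{n,m-1}[a_n,\dots,a_{m-1}],\ \dot f_{n+1,m}[a_{n+1},\dots,a_m],\ a_n\big).$$
When $m=n$, the first two arguments are $r_{n,n-1}$ and $\dot f_{n+1,n}$.

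The maps $\bar a\mapsto\dot f_{n,m}[\bar a]$ lie in the ground model and take at most $\theta_n$ values. Since the system is Ramsey, there are $N$ and $J_n\in\mathcal L_n$ such that, for $N\le n\le m$, this map has a constant value $\dot h_{n,m}$ on $J_n\times\dots\times J_m$. Put $\dot h_{m+1,m}=\dot f_{m+1,m}$.

On these products the second argument of $\Phi_n$ is constant. By induction on $m$, it follows that $r_{n,m}[\bar a]$ depends only on $a_n$. For fixed $a_n\in J_n$ these conditions decrease with $m$. Let $p_n(a_n)$ be a lower bound for them.

Let $q$ and the $K_n$ be as in the statement, and let $\bar a\in K_n\times\dots\times K_m$ with $n\ge N$. The value $\dot F_{n,m}(\bar a)$ is below $\theta_n$, hence below $\theta_k$ for all $k\ge n$. Applying $(*)$ at $m,m-1,\dots,n$, we see that $q$ forces
$$\dot F_{n,m}(\bar a)=\dot h_{m+1,m}(a_n,\dots,a_m)=\dot h_{m,m}(a_n,\dots,a_{m-1})=\dots=\dot h_{n,m}(\emptyset).$$
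The last term does not depend on $\bar a$. ∎

### 4.2. The model

Force over $V_1$ with the full-support product $\prod_n\mathrm{Col}(\kappa_{n-1}^+,<\kappa_n)$, and call the extension $V_2$. By the usual factoring argument, in $V_2$ we have $\kappa_n=\aleph_{2n+2}$, $\kappa=\aleph_\omega$, and GCH below $\kappa$.

Lemma 4.3 applies to this product and the system of Lemma 4.2, with $\mu_n=\kappa_{n-1}$. By the $\Delta$-system lemma, we can choose $K_n\subseteq J_n$ of size $\kappa_{n-1}$ such that the conditions $p_n(a)$, $a\in K_n$, are pairwise compatible. Their union is a condition $q(n)$. By density,
$$V_2\models\ \big(\aleph_{2k+2},\ [\aleph_{2k+2}]^{\aleph_{2k}},\ \aleph_{2k+1}\big)_{k<\omega}\text{ is Ramsey.}\tag{1}$$

In $V_2$, put
$$\nu_n=\aleph_{4n^2},\qquad\lambda_n=\nu_n^+,\qquad\mathbb P_n=\mathrm{Add}(\lambda_n,\nu_{n+1}).$$
Let $V_3$ be the extension by the full-support product $\prod_n\mathbb P_n$. This is the final model. By the usual analysis of Easton products, the $\aleph_n$ are preserved, and in $V_3$
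$$2^{\nu_n}=\lambda_n=\lambda_n^{<\lambda_n},\qquad 2^\mu=\nu_{n+1}\ \text{ for }\lambda_n\le\mu<\nu_{n+1}.\tag{2}$$
So $\kappa=\aleph_\omega$ is a strong limit. Both products are countably closed, so $2^\kappa=\kappa^\omega=\kappa^+$ in $V_3$.

Fix $d$ for the rest of this section.

**Lemma 4.4.** In $V_3$:

(a) $\mathrm{Fan}_d(\lambda_n)$ holds for all $n\ge d$.

(b) The system $\big(({}^{\lambda_n}\lambda_n)^d,\ \{\nu_n\text{-boxes}\},\ \lambda_n\big)_{n<\omega}$ is Ramsey.

*Proof.* (a) Force in the order $\mathbb P_{>n}$, $\mathbb P_n$, $\mathbb P_{<n}$. The first factor is $\nu_{n+1}^+$-closed. After it, $\mathbb P_n$ is still $\mathrm{Add}(\lambda_n,\nu_{n+1})$, and $\beth_{2d-1}(\lambda_n)^+=\lambda_n^{+2d}\le\nu_{n+1}$. The last factor has size at most $\nu_n$. Now apply Lemma 2.3.

(b) Work in $V_2$. For $n\ge d$ let $k_n=2n^2+2n$ and
$$I_n=\prod_{\ell<d}\aleph_{2(k_n+\ell)+2}\ \subseteq\ (\nu_{n+1})^d.$$
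Let $\mathcal L_n$ consist of the subsets of $I_n$ that are products of $d$ pairwise disjoint sets of size at least $\lambda_n^{+2d}$. For $n<d$ let $I_n$ be a singleton and $\mathcal L_n=\{I_n\}$.

The system $(I_n,\mathcal L_n,\lambda_n)_n$ is Ramsey. To see this, note that for $n\ge d$ the intervals $[k_n,k_n+d)$ are pairwise disjoint and $\lambda_n^{+2d}\le\aleph_{2k_n}$. By adding dummy variables, regard a function on $I_n\times\dots\times I_m$ as a function of the variables numbered $k_n,\dots,k_m+d-1$ in (1). Then apply (1). The resulting homogeneous sets have strictly increasing sizes, so they can be made pairwise disjoint without changing their sizes.

Now let $p$ be a condition, and let $\dot c_{n,m}$ name functions as in Definition 4.1 for the system in (b). For $a\in I_n$ with $n\ge d$, let $\dot g^n_a$ be the $d$-tuple of $\mathbb P_n$-generic functions indexed by $a$. For $d\le n\le m$ put
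$$\dot F_{n,m}(a_n,\dots,a_m)=\dot c_{n,m}(\dot g^n_{a_n},\dots,\dot g^m_{a_m}),$$
and let $\dot F_{n,m}=0$ for $n<d$. Apply Lemma 4.3 with $\mu_n=\nu_n$, taking $N\ge d$.

For each $n\ge N$, apply Lemma 2.2 to the conditions $p_n(a)$, $a\in J_n$, with all $e_a=0$ and $\beta=\nu_n$. This gives $K_n\subseteq J_n$ and a condition $q(n)$ that lies below $p_n(a)$ for all $a\in K_n$ and forces $\{\dot g^n_a:a\in K_n\}$ to be a $\nu_n$-box. Put $q(n)=p^*(n)$ for $n<N$. Then $q\le p$ forces that these boxes are as required. ∎

### 4.3. The homogeneous trees

Work in $V_3$. Let $c$ be a colouring of $d$ copies of ${}^{<\kappa}2$ with $\theta<\kappa$ colours. Choose $M\ge d$ with $\theta\le\lambda_M$. Put $\rho_n=\lambda_n^+$, so that $\rho_n+\rho_{n+1}=\rho_{n+1}$. Tuples are concatenated coordinatewise.

**Step 1: making the colour depend only on earlier blocks.** Let $n\ge M$. Colour each level tuple $\bar u$ from ${}^{<\rho_{n+1}}2$ by the function
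$$\bar s\mapsto c(\bar s^\frown\bar u),\qquad\bar s\in({}^{\rho_n}2)^d.$$
By (2) there are at most $\theta^{\nu_{n+1}}\le\lambda_{n+1}$ colours, and $2^{\lambda_n}<\lambda_{n+1}$. By Lemma 4.4(a), Proposition 2.4(b) applies with $\lambda=\lambda_{n+1}$ and $\sigma=\lambda_n$. It gives strong subtrees $S_{n,\ell}\subseteq{}^{<\rho_{n+1}}2$ with a common level set $A_n$ of order type $\lambda_n$, and a function $h_n:({}^{\rho_n}2)^d\to\theta$, such that
$$c(\bar s^\frown\bar u)=h_n(\bar s)\quad\text{whenever }\alpha\in A_n\text{ and }\bar u\in\textstyle\prod_\ell S_{n,\ell}(\alpha).\tag{3}$$

**Step 2: turning boxes into strong subtrees.** By (2), fix $e_n:\lambda_n\to{}^{\lambda_{n-1}}2$ whose restriction to $\nu_n$ is a bijection. For $x\in{}^{\lambda_n}\lambda_n$, let $z_x\in{}^{\lambda_n}2$ be the concatenation of the sequences $e_n(x(\xi))$, $\xi<\lambda_n$. Let $\varphi_{n,\ell}(x)\in{}^{\rho_{n+1}}2$ be the unique branch of $S_{n,\ell}$ whose value at the $j$-th element of $A_n$ is $z_x(j)$, for each $j<\lambda_n$. Write $\varphi_n(\bar x)=(\varphi_{n,\ell}(x_\ell))_{\ell<d}$.

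Suppose $X$ is a $\nu_n$-fan at a node of length $\xi$. The sequences $z_x$, $x\in X$, agree below $\lambda_{n-1}\cdot\xi$. On the next $\lambda_{n-1}$ places they realize every binary pattern exactly once. So $\varphi_{n,\ell}[X]$ is the set of all branches of a strong subtree of $S_{n,\ell}$. The splitting levels of this subtree form a subset of $A_n$ that has size $\lambda_{n-1}$ and depends only on $n$ and $\xi$.

**Step 3: removing the dependence on earlier blocks.** Let $\bar0_n$ be the tuple of zero sequences of length $\rho_n$. For $M\le n\le m$ define
$$c_{n,m}(\bar x_n,\dots,\bar x_m)=h_{m+1}\big(\bar0_n{}^\frown\varphi_n(\bar x_n)^\frown\cdots^\frown\varphi_m(\bar x_m)\big).$$
By Lemma 4.4(b), there are $N\ge M$ and $\nu_n$-boxes $X_n=\prod_\ell X_{n,\ell}$ ($n\ge N$) such that each $c_{N,m}$ has a constant value $i_{m+1}$ on $X_N\times\dots\times X_m$. Let $A'_n\subseteq A_n$ be the common set of splitting levels that Step 2 assigns to the fans of $X_n$.

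Choose an infinite $Z\subseteq\omega\setminus(N+1)$. If $\theta$ is finite, choose it so that $i_n$ is constant for $n\in Z$. For $n\notin Z$, shrink each $X_{n,\ell}$ to a singleton. Let $T_\ell$ be the set of initial segments of the sequences
$$0^{\rho_N}{}^\frown\varphi_{N,\ell}(x_N)^\frown\cdots^\frown\varphi_{m,\ell}(x_m)\qquad(m\ge N,\ x_n\in X_{n,\ell}).$$

By Step 2, each $T_\ell$ is a strong subtree of ${}^{<\kappa}2$ with level set
$$A=\{\rho_n+\alpha:n\in Z,\ \alpha\in A'_n\},$$
and $|A|=\kappa$. By (3), for $n\in Z$ and $\alpha\in A'_n$, the colouring $c$ has constant value $i_n$ on $\prod_\ell T_\ell(\rho_n+\alpha)$. So $c$ takes countably many values on the levels in $A$, and only one value if $\theta$ is finite. This proves Theorem A. ∎

## 5. Proofs of Theorem C and Corollary D

Let $\kappa$ be as in Theorem C. Fix a club $C\subseteq\kappa$ of uncountable strong limit cardinals. In case 1, choose $C$ so that all its members are singular and $2^\gamma=\gamma^+$ for each $\gamma\in C$ of cofinality $\omega$.

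Fix a large regular $\chi$. In the three cases of the theorem, let $\mathfrak A$ be respectively
$$(H(\chi),\in,\lhd,C),\qquad(L_\chi,\in),\qquad(L_\chi[U],\in,U),$$
where $\lhd$ is a well-order of $H(\chi)$. Let $H_\nu(y)$ be the Skolem hull of $(\nu+1)\cup\{y\}$ in $\mathfrak A$, and let $H_{<\gamma}(y)=\bigcup_{\nu<\gamma}H_\nu(y)$. For $\alpha<\kappa$ and $x,y\in{}^\alpha2$, put
$$\mathrm{New}(x,y)=\{\nu\in C\cap\alpha:\ x\restriction\nu\notin H_\nu(y)\}.$$

### 5.1. Finite oscillation

**Lemma 5.1.** Let $x,y\in{}^\alpha2$, and let $\gamma\le\alpha$ be a limit point of $C$ of cofinality $\omega$. Then at least one of $\mathrm{New}(x,y)\cap\gamma$ and $\mathrm{New}(y,x)\cap\gamma$ is bounded in $\gamma$.

*Proof.* It suffices to find, after possibly interchanging $x$ and $y$, a sequence $x'\in H_{<\gamma}(y)$ with $x'\restriction\gamma=x\restriction\gamma$. For then $x\restriction\nu=x'\restriction\nu\in H_\nu(y)$ for all large $\nu<\gamma$.

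*Case 1.* We first show that $\gamma$ belongs to $H=H_{<\gamma}(y)$. Since $\alpha\in H$, there is a least ordinal $\gamma^*\ge\gamma$ in $H$. It satisfies $\gamma^*\le\alpha$ and $H\cap\gamma^*=\gamma$. Suppose $\gamma^*>\gamma$. The ordinal $\sup(C\cap\gamma^*)$ is in $H$ and is at least $\gamma$, so it equals $\gamma^*$. Hence $\gamma^*\in C$, and $\gamma^*$ is singular. Then $\operatorname{cf}\gamma^*\in H\cap\gamma^*=\gamma$. So a cofinal map $\operatorname{cf}\gamma^*\to\gamma^*$ lying in $H$ has range contained in $H\cap\gamma^*=\gamma$, a contradiction.

In the same way $\gamma\in H_{<\gamma}(x)$. So both hulls contain the $\lhd$-least well-order of ${}^\gamma2$ of type $\gamma^+$. We may assume that $x\restriction\gamma$ is at most $y\restriction\gamma$ in this order. The hull $H$ contains a map from $\gamma$ onto the initial segment ending at $y\restriction\gamma$. Since $\gamma\subseteq H$, we get $x\restriction\gamma\in H$.

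*Cases 2 and 3.* Let $M_x$ and $M_y$ be the transitive collapses of $H_{<\gamma}(x)$ and $H_{<\gamma}(y)$. The collapsing maps fix all ordinals below $\gamma$, so $x\restriction\gamma\in M_x$ and $y\restriction\gamma\in M_y$.

The sets ${}^\gamma2\cap M_x$ and ${}^\gamma2\cap M_y$ are comparable under inclusion. In case 2 this follows from condensation, since $M_x$ and $M_y$ are levels of $L$.

In case 3 we use Kunen's comparison argument [8]. Each collapse has the form $L_\beta[\bar U]$, with its measurable cardinal above $\gamma$. It is iterable because it embeds elementarily into $\mathfrak A$. For a sufficiently large regular $\Omega$, its $\Omega$-th iterate is a level of $L[\mathcal C_\Omega]$, where $\mathcal C_\Omega$ is the club filter on $\Omega$. Iteration does not change the subsets of $\gamma$, and comparability follows.

So we may assume $x\restriction\gamma\in M_y$. Its preimage under the collapse of $H_{<\gamma}(y)$ is the required $x'$. ∎

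Call an increasing sequence $\nu_0<\nu_1<\cdots$ *alternating* if $\nu_j\in\mathrm{New}(x,y)$ for even $j$ and $\nu_j\in\mathrm{New}(y,x)$ for odd $j$. The alternating sequence that always takes the least possible next term is at least as long as any other. By Lemma 5.1 it is finite. Let $\operatorname{osc}(x,y)<\omega$ be its length.

### 5.2. Large oscillation

For $X\subseteq{}^\alpha2$ write $X_s=\{x\in X:s\subseteq x\}$. For finite $\Gamma\subseteq C\cap\alpha$, define *$\Gamma$-wide* sets by recursion.

* $X$ is $\emptyset$-wide if it is nonempty.
* If $\gamma=\min\Gamma$, then $X$ is $\Gamma$-wide if $X_s$ is $(\Gamma\setminus\{\gamma\})$-wide for more than $\gamma$ many $s\in{}^\gamma2$.

Supersets of $\Gamma$-wide sets are $\Gamma$-wide. In particular, a $\Gamma$-wide set is $(\Gamma\setminus\{\min\Gamma\})$-wide. Induction on $|\Gamma|$ gives the following pigeonhole principle.

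> **(P)** If a $\Gamma$-wide set is the union of fewer than $\min\Gamma$ sets, then one of them is $\Gamma$-wide. For $\Gamma=\emptyset$, any number of sets is allowed.

**Lemma 5.2.** If $X,Y\subseteq{}^\alpha2$ are $\Gamma$-wide, then $\operatorname{osc}(x,y)\ge|\Gamma|$ for some $x\in X$ and $y\in Y$.

*Proof.* We show by induction on $|\Gamma|$ that, for every partition $\Gamma=\Gamma^0\sqcup\Gamma^1$, there are $x\in X$ and $y\in Y$ with $\Gamma^0\subseteq\mathrm{New}(x,y)$ and $\Gamma^1\subseteq\mathrm{New}(y,x)$. This is trivial for $\Gamma=\emptyset$.

Otherwise let $\gamma=\min\Gamma$ and $\Gamma'=\Gamma\setminus\{\gamma\}$. By symmetry assume $\gamma\in\Gamma^0$. The map $y\mapsto H_\gamma(y)\cap{}^\gamma2$ takes at most $(2^\gamma)^\gamma=2^\gamma$ values, and $2^\gamma$ is below every member of $\Gamma'$. By (P), the map has a constant value $Q$ on some $\Gamma'$-wide $Y'\subseteq Y$.

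Since $|Q|\le\gamma$, there is $s\in{}^\gamma2\setminus Q$ such that $X_s$ is $\Gamma'$-wide. Then $\gamma\in\mathrm{New}(x,y)$ for all $x\in X_s$ and $y\in Y'$. Apply the induction hypothesis to $X_s$ and $Y'$. ∎

Let $A\subseteq\kappa$ have size $\kappa$. As $\operatorname{cf}\kappa>\omega$, the set $D=\{\gamma\in C:|A\cap\gamma|=\gamma\}$ is a club. Choose finite sets $\Gamma_0<\Gamma_1<\cdots$ contained in $D$, with $|\Gamma_n|=n+1$, and choose $\alpha\in A$ above all of them. We use this notation whenever a level set $A$ is given.

**Lemma 5.3.** Let $T$ be a strong subtree of ${}^{<\kappa}2$ with level set $A$. If $T(\alpha)$ is the union of sets $X^0\subseteq X^1\subseteq\cdots$, then $X^n$ is $\Gamma_n$-wide for all large $n$.

*Proof.* For $\gamma\in D$, each node of $T$ of length $<\gamma$ has $2^\gamma$ extensions in $T(\gamma)$. Suppose that $s\in T$ has length $<\min\Gamma_n$ and that every extension of $s$ in $T(\max\Gamma_n)$ has an extension in $X^n$. Working downward through $\Gamma_n$, we then see that $X^n$ is $\Gamma_n$-wide.

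Suppose the lemma fails for infinitely many $n$. Going through these $n$ in order, we can therefore choose an increasing chain of nodes $s_n\in T(\max\Gamma_n)$ such that $s_n$ has no extension in $X^n$. Their union belongs to $T$ and extends to a node of $T(\alpha)$. That node lies in no $X^n$, a contradiction. ∎

### 5.3. Proof of Theorem C

**Two trees, countably many colours.** Let $T_0,T_1$ be strong subtrees with a common level set $A$ of size $\kappa$. By Lemma 5.3, $T_0(\alpha)$ and $T_1(\alpha)$ are $\Gamma_n$-wide for all large $n$. By Lemma 5.2, $\operatorname{osc}$ is unbounded on their product. So $\mathrm{HL}_{2,\omega}(\kappa)$ fails.

**Three trees, two colours.** Colour a level triple $(x,y,z)$ by the truth value of
$$\operatorname{osc}(x,y)\le\operatorname{osc}(x,z).$$
Suppose $T_0,T_1,T_2$ are homogeneous with a level set $A$ of size $\kappa$. Let $\ell=1$ if the constant value is "true", and $\ell=2$ otherwise. For each $x\in T_0(\alpha)$, fixing a node of the remaining tree shows that $\operatorname{osc}(x,\cdot)$ is bounded on $T_\ell(\alpha)$.

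Let $X^n$ be the set of $x\in T_0(\alpha)$ for which $n$ is such a bound. By Lemma 5.3, both $X^n$ and $T_\ell(\alpha)$ are $\Gamma_n$-wide for large $n$. Lemma 5.2 gives $x\in X^n$ and $y\in T_\ell(\alpha)$ with $\operatorname{osc}(x,y)\ge n+1$, a contradiction. So $\mathrm{HL}_{3,2}(\kappa)$ fails.

**Two trees, after adding a Cohen real.** Let $r\in{}^\omega\omega$ be generic for ${}^{<\omega}\omega=\{p_n:n<\omega\}$. In $V[r]$, the set $C$ is still a club of strong limit cardinals, so (P) and Lemma 5.3 hold there. The function $\operatorname{osc}$ will always be the one computed in $V$.

For $\alpha<\kappa$ and $x\in{}^\alpha2$ in $V[r]$, choose a name $\dot x$ for $x$. Define $x^*\in{}^{\omega\cdot\alpha}2\cap V$ by
$$x^*(\omega\cdot\xi+n)=1\iff p_n\Vdash\dot x(\xi)=1.$$
For $\gamma\in C\cap\alpha$, the sequence $x^*\restriction\gamma$ and $r$ together determine $x\restriction\gamma$.

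If $X$ is $\Gamma$-wide, then so is $X^*=\{x^*:x\in X\}$. We check this by induction on $|\Gamma|$. Let $\gamma=\min\Gamma$ and $\Gamma'=\Gamma\setminus\{\gamma\}$, and suppose $X_s$ is $\Gamma'$-wide for some $s\in{}^\gamma2$. Then $(X_s)^*$ is $\Gamma'$-wide. By (P), it has a $\Gamma'$-wide subset whose members share a restriction $s'$ to $\gamma$. Distinct $s$ give distinct $s'$, which completes the induction.

In $V[r]$ define
$$c(x,y)=r(\operatorname{osc}(x^*,y^*)).$$
Let $T_0,T_1\in V[r]$ be strong subtrees with a common level set $A$ of size $\kappa$, and let $\alpha$ and the $\Gamma_n$ be chosen for $A$ as before. We claim that $c$ takes every value on $T_0(\alpha)\times T_1(\alpha)$.

Suppose it omits $i$. Let $\dot Z_\ell$ name $T_\ell(\alpha)^*$. Some $r\restriction n_0$ forces that $\dot r(\operatorname{osc}(w_0,w_1))\ne i$ for all $w_0\in\dot Z_0$ and $w_1\in\dot Z_1$. Each set
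$$W^n_\ell=\{w\in{}^{\omega\cdot\alpha}2\cap V:\ r\restriction n\Vdash w\in\dot Z_\ell\}$$
belongs to $V$. The sets $\{x\in T_\ell(\alpha):x^*\in W^n_\ell\}$ increase with $n$ and have union $T_\ell(\alpha)$. By Lemma 5.3 and the preservation of wideness under $X\mapsto X^*$, there is $n\ge n_0$ such that $W^n_0$ and $W^n_1$ are both $\Gamma_n$-wide.

Cardinals are preserved, so these two sets are also $\Gamma_n$-wide in $V$. Lemma 5.2, applied in $V$, gives $w_\ell\in W^n_\ell$ with $m=\operatorname{osc}(w_0,w_1)>n$. Extend $r\restriction n$ to a condition with value $i$ at $m$. This contradicts the choice of $n_0$.

So $c$ takes every value, and $c$ modulo $2$ refutes $\mathrm{HL}_{2,2}(\kappa)$. ∎

### 5.4. Proof of Corollary D

Passing to $L$, or to $L[U]$ for a measurable, gives GCH and keeps the large cardinal. Theorem B then gives all the positive consistency statements.

Conversely, suppose $\mathrm{HL}_{3,2}(\kappa)$ holds at a strong limit $\kappa$ of uncountable cofinality. If $0^\sharp$ exists, then $L$ has a Mahlo cardinal. Otherwise Jensen's covering theorem gives $2^\gamma=\gamma^+$ for every singular strong limit $\gamma$, so $\kappa$ is Mahlo by case 1 of Theorem C. This proves part 1.

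For the failures in part 2, add a Cohen real to $L$ or to $L[U]$. Weak compactness and measurability are preserved by the Lévy–Solovay theorem, and Theorem C applies. ∎
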